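\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\pa}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Mb}{\overline{\mathcal{M}}_{g,n}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\renewcommand{\Im}{\operatorname{Im}}

\title[Local families index for stable curves]{The local families index formula on the moduli space of stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

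\begin{document}

\begin{abstract}
The local index formula of Albin and Rochon for $\db$-operators on punctured Riemann surfaces is extended, in every degree and for every integer weight, to an identity of currents on the Deligne--Mumford compactification $\Mb$. The heat kernel transgression form is shown to be locally integrable. Its residue is the boundary term of Mumford's formula, written with the Takhtajan--Zograf forms of the nodes. The transgression form is also shown to be $d^c$ of an analytic torsion form. The degree two part of the identity is the known formula for the curvature current of the Quillen metric.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\Sigma$ be a Riemann surface of genus $g$ with $n\ge0$ punctures, $2g-2+n>0$, carrying its complete hyperbolic metric, and let $K$ be its canonical bundle. For $\ell\in\mathbb Z$, let $\db_\ell$ be the Cauchy--Riemann operator on $L^2$ sections of $K^\ell$. As $\Sigma$ moves in the Teichm\"uller space $T_{g,n}$, the kernels and cokernels of $\db_\ell$ form Hermitian vector bundles. Write $\Ch(\Ind\db_\ell)$ for the difference of their Chern character forms. Having adapted Bismut's local families index theorem \cite{Bismut} to cusps in \cite{AR1}, Albin and Rochon proved in \cite[\S6]{AR2} that
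\begin{equation}\label{AR}
\Ch(\Ind\db_\ell)=\Omega_\ell-d\alpha_\ell
\end{equation}
on $T_{g,n}$, and hence on the moduli space $\mathcal M_{g,n}$, where
\begin{gather*}
\Omega_\ell=\sum_{m\ge1}\frac{B_m(\ell)}{m!}k_{m-1}+\frac n2\operatorname{sign}\Big(\frac12-\ell\Big)-\sum_{i=1}^n\eta(e_i),\\
\eta(x)=\frac1{2\tanh(x/2)}-\frac1x,\\
\alpha_\ell=\int_0^\infty\alpha_\ell(t)\,dt,\qquad \alpha_\ell(t)=\Phi\Str\big(\dot\bA_te^{-\bA_t^2}\big).
\end{gather*}
Here $B_m$ is the Bernoulli polynomial, $k_m$ is the fibre integral of $c_1(K)^{m+1}$, and $e_i$ is the Chern form of Wolpert's metric on the cotangent line at the $i$th puncture. The operator $\bA_t$ is the rescaled Bismut superconnection, and $\Phi$ multiplies forms of degrees $2m-1$ and $2m$ by $(2\pi i)^{-m}$. The convergence of the integral is part of their theorem.

The algebraic counterpart of \eqref{AR} lives on $\Mb$ and has one more term. Let $\pi$ be the universal stable curve, with dualizing sheaf $K_\pi$ and sections $x_i$. Put $\mathcal F_\ell=K_\pi^\ell((\ell-1)\sum x_i)$ if $\ell>0$ and $\mathcal F_\ell=K_\pi^\ell(\ell\sum x_i)$ if $\ell\le0$. Mumford's formula \cite{Mumford}, in the pointed version contained in \cite{Chiodo}, reads
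\begin{equation}\label{Mum}
\begin{gathered}
\operatorname{ch}(R\pi_*\mathcal F_\ell)=\Omega_\ell(\kappa,\psi)+\tfrac12\,j_*Q(\psi_+,\psi_-),\\
Q(x,y)=\frac{\eta(x)+\eta(y)}{x+y}=\frac1{12}-\frac{x^2-xy+y^2}{720}+\cdots.
\end{gathered}
\end{equation}
The class $\Omega_\ell(\kappa,\psi)$ is obtained by replacing $k_m$ and $e_i$ with $\kappa_m$ and $\psi_i$. The map $j$ is defined on the moduli space of stable curves with a chosen node and an ordering of its branches, and $\psi_\pm$ are the cotangent classes of these branches.

Formula \eqref{AR} does not see this last term, and it is a single rather than a double transgression. In degree two, both points are settled. Takhtajan and Zograf \cite{TZ} computed the curvature of the Quillen metric on $\mathcal M_{g,n}$. Bismut and Bost \cite{BB} found the contribution of nodes for metrics that are smooth on the total space. For hyperbolic metrics, Freixas \cite{Freixas1,Freixas2} proved a metrized Mumford isomorphism, and Finski \cite{Finski} proved the curvature formula as an identity of currents on $\Mb$. Finski also allows more general metrics and an auxiliary bundle. All these works concern the first Chern form.

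Our \textbf{main result}, Theorem~\ref{main}, settles both points in all degrees. For every $g$, $n$ and $\ell$,
\begin{equation}\label{intro.main}
[\Ch(\Ind\db_\ell)]=[\Omega_\ell]+\tfrac12\,j_*[Q(e_+,e_-)]-d[d^c\tau_\ell]
\qquad\text{on }\Mb.
\end{equation}
Brackets denote the current of a locally integrable form, and $d^c=(\pa-\db)/4\pi i$. The form $\tau_\ell$ is the analogue for cusps of the torsion form of Bismut and K\"ohler \cite{BK}. Its degree zero part is the logarithm of the determinant of the Laplacian, and $d^c\tau_\ell$ is exactly $\alpha_\ell$ (Theorem~\ref{torsion}). We prove the identity for any family of stable curves that is smooth outside a normal crossing divisor. We prove that $d^c\tau_\ell$ is locally integrable, but make no such claim for $\tau_\ell$ itself. This is the reason for the position of the brackets.

The boundary term comes from an estimate that is uniform on all of $T_{g,n}$ (Theorem~\ref{asymptotics}):
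\begin{equation}\label{intro.asym}
\alpha_\ell=-\sum_{\gamma\ \mathrm{short}}d^c\Big(\frac{4\pi^2}{\eps_\gamma}\Big)\wedge Q(e_{\gamma,+},e_{\gamma,-})+O(1).
\end{equation}
Here $\eps_\gamma$ is the length of the closed geodesic $\gamma$, the $(1,1)$-forms $e_{\gamma,\pm}$ are attached to the two sides of its collar, and the error is measured in the Teichm\"uller metric. Mumford's formula is not used in the proof. The series $Q$ appears as a sum over the powers of $\gamma$.

Our method follows the use of the Selberg trace formula in Wolpert's study of pinching \cite{W87}. A microlocal description of degenerating heat kernels, which we do not use, is given by Albin, Rochon and Sher \cite{ARS}. Burgos Gil, Freixas and Li\c tcanu \cite{BFL} define torsion currents, modulo $\pa$- and $\db$-exact currents, for arbitrary projective morphisms of manifolds. Their metrics are smooth on the total space, which the hyperbolic metric is not. The boundary behaviour of the Takhtajan--Zograf forms is studied in \cite{OTW,MZ}.

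Section~\ref{s.super} describes the superconnection, and \S\ref{s.thin} expands its coefficients in cusps and collars. Small and large times are treated in \S\ref{s.small} and \S\ref{s.large}, which together prove \eqref{intro.asym}. The torsion form is constructed in \S\ref{s.torsion}. In \S\ref{s.DM} we compute the residue and prove \eqref{intro.main}.

\numberwithin{equation}{section}

\section{The Bismut superconnection of the universal curve}\label{s.super}

We represent tangent vectors to $T_{g,n}$ by harmonic Beltrami differentials $\mu$ and measure them by $\|\mu\|_\infty$. This norm is equivalent to the Teichm\"uller norm, since the harmonic projection has norm at most $3$ on $L^\infty$. A form on $T_{g,n}$ is \textbf{bounded} if it is uniformly bounded on unit vectors. We expand forms in a basis $\beta^a$ of real unit covectors whose dual basis also consists of unit vectors.

Unless we say otherwise, constants do not depend on $[\Sigma]$. For a tensor on $\Sigma$ with values in forms on the base, $\cO(F)$ means that the tensor and each of its vertical covariant derivatives is bounded by a constant multiple of $F$.

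Let $\omega=2\pi c_1(K)$ on the universal curve. We recall the following facts from \cite{W86,W07,TZ}. The closed form $\omega$ restricts to the area form $dA$ on each fibre. The canonical horizontal distribution is the $\omega$-orthogonal of the fibres, and the horizontal part of $\omega$ is
\begin{equation}\label{omegaH}
\omega^H(\mu,\overline\nu)=2i\,(\Delta+2)^{-1}(\mu\overline\nu),\qquad\Delta\ge0.
\end{equation}
Let $U$ be the horizontal lift of the real tangent vector given by $\mu$. Then $U$ preserves $dA$, and $S(U)=\frac12g_\Sigma^{-1}\mathcal L_Ug_\Sigma$ is the endomorphism $v\mapsto\mu\overline v$ of $T\Sigma$. We write $S=\sum\beta^aS_a$. Finally,
\begin{equation}\label{TZform}
e_i(\mu,\overline\nu)=\frac{2i}3\int_\Sigma\mu\overline\nu\,\mathsf E_i\,dA,
\end{equation}
where $\mathsf E_i$ is the Eisenstein series of the $i$th cusp at $s=2$. Thus $e_i$ is $\frac43$ times the $i$th Takhtajan--Zograf form.

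Let $T(U,V)$ be minus the vertical part of $[U,V]$. The equation $d\omega=0$ gives
\begin{equation}\label{Ham}
T=J\operatorname{grad}\omega^H.
\end{equation}
By Cauchy's estimates, the maximum principle and elliptic regularity, all applied on the universal cover $\bH$ of $\Sigma$, the tensors $S$, $\omega^H$ and $T$ are $\cO(1)$.

The Dirac operator $D=\sqrt2(\db_\ell+\db_\ell^*)$ acts on $\cE=\cE^+\oplus\cE^-$, where $\cE^+=K^\ell$ and $\cE^-=\Lambda^{0,1}\otimes K^\ell\cong K^{\ell-1}$. Let $\sN$ be the projection onto $\cE^-$. The connection of $\cE$ has curvature $-i(\ell-\sN)\omega$. In an oriented orthonormal vertical frame $E_1,E_2$, Clifford multiplication satisfies $c(E_j)^2=-1$ and $\str(c(E_1)c(E_2))=-2i$. Since the fibration is K\"ahler, $\nabla_UX=[U,X]+S(U)X$ for vertical $X$ \cite[\S1]{BGS}. If $\nabla^H$ denotes differentiation along horizontal lifts, the Bismut superconnection \cite[Chapter 10]{BGV} is
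\[
\bA_t=\sqrt t\,D+\nabla^H-\frac{c(T)}{4\sqrt t}.
\]

\begin{lemma}\label{square}
Put $M_a=-\sum_jc(S_aE_j)\nabla_{E_j}$ and
\[
W=-i(\ell-\sN)\omega^H-\tfrac14\textstyle\sum_jc(E_j)c(\nabla_{E_j}T).
\]
Then $t\dot\bA_t=\frac12\sqrt t\,D+c(T)/8\sqrt t$ and
\[
\bA_t^2=tD^2+\sum_a\beta^a\Big(\sqrt t\,M_a-\frac{c(S_aT)}{4\sqrt t}\Big)-\frac12\nabla_T-\frac{|T|^2}{16t}+W.
\]
\end{lemma}

\begin{proof}
Since $\omega$ has no mixed component, $[\nabla^H,D]=\sum\beta^aM_a$. The Jacobi identity gives $[\nabla^H,c(T)]=\sum\beta^ac(S_aT)$. The other terms come from $(\nabla^H)^2=-\nabla_T-i(\ell-\sN)\omega^H$, from $c(T)^2=-|T|^2$, and from $[D,c(T)]=\sum c(E_j)c(\nabla_{E_j}T)-2\nabla_T$.
\end{proof}

The Volterra series of $e^{-\bA_t^2}$ is finite. Hence $t\dot\bA_te^{-\bA_t^2}$ is a finite sum of \textbf{Volterra terms}
\begin{equation}\label{Volterra}
(-1)^r\int_{\sigma_j\ge0,\ \sum\sigma_j=1}P_0e^{-\sigma_0tD^2}P_1e^{-\sigma_1tD^2}\cdots P_re^{-\sigma_rtD^2}\,d\sigma,
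\end{equation}
where $P_0$ is a summand of $t\dot\bA_t$ and the other $P_j$ are summands of $\bA_t^2-tD^2$. For the grading of $\cE$, the operator $P_0$ is odd, and the other $P_j$ are odd exactly when they contain $S$. So \emph{only terms with an odd number of factors $S$ contribute to the supertrace}, even pointwise.

\section{The geometry of the thin parts}\label{s.thin}

Fix a small $\eps_0>0$, and call an unoriented simple closed geodesic $\gamma$ \textbf{short} if its length $\eps=\eps_\gamma$ is less than $\eps_0$. The annular cover associated with $\gamma$ has a coordinate $z=x+iy$, with $x\in\mathbb R/\mathbb Z$ and $0<y<h=\pi/\eps$, in which the metric is
\[
\rho^2|dz|^2,\qquad\rho=\frac{\eps}{\sin u},\qquad u=\eps y.
\]
The cover associated with a cusp has the same description with $h=\infty$ and $\rho=1/y$. In both cases $|d\log\rho|\le1$.

By the collar lemma \cite[Chapter 4]{Buser}, the regions $\{\rho<2\}$ embed disjointly in $\Sigma=\Gamma\backslash\bH$. By a \textbf{collar} or a \textbf{cusp} we mean the smaller region $\{\rho\le1\}$. As a function on $\Sigma$, $\rho$ is extended by $1$ outside these regions. It is then comparable to the minimum of $1$ and the injectivity radius.

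Let $p\in\bH$. The number of $A\in\Gamma\setminus\{1\}$ with $d(p,Ap)\le R$ is zero for $R<\rho/C$, and is at most $CRe^R/\rho$ for all $R$. Therefore, for $0<t\le1$,
\begin{equation}\label{count}
\sum_{A\ne1}e^{-d(p,Ap)^2/Ct}\le C'\,\frac{\sqrt t}\rho\,e^{-\rho^2/C't}.
\end{equation}

\begin{lemma}\label{thin}
In the $i$th cusp, $\mu=\cO(\rho^\infty)$ and $\omega^H=\rho\,e_i+\cO(\rho^\infty)$.

In a collar, put $\theta=2\pa\log\eps$ and $f(u)=1+(\pi-u)\cot u$. The form $\theta$ is bounded, and there are real $(1,1)$-forms $e_\pm=e_{\gamma,\pm}$ such that
\begin{align}
\mu&=\theta(\mu)\sin^2u\,\frac{d\overline z}{dz}+\cO(\rho^\infty),\label{mu}\\
\omega^H&=\frac\eps\pi\big(f(u)e_++f(\pi-u)e_-\big)+\frac i2\sin^2u\;\theta\wedge\overline\theta+\cO(\rho^\infty).\label{om}
\end{align}
Each of the forms $e=e_i,e_\pm$ satisfies
\begin{equation}\label{WPbound}
|e(\mu,\overline\nu)|\le C\|\mu\|_{L^2}\|\nu\|_\infty,
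\end{equation}
and in particular is bounded.
\end{lemma}

\begin{proof}
Consider a collar, and put $y_*=\min(y,h-y)$, so that $1\le\rho y_*\le\pi/2$. Near the ends of the collar the injectivity radius is bounded below, so $|\mu|\le C\|\mu\|_{L^2}$ there. The function $\phi=\rho^2\overline\mu$ is holomorphic and periodic in $z$. Estimating its Fourier coefficients near the ends, we find that its constant term $\phi_0$ satisfies
\[
|\phi_0|\le C\|\mu\|_{L^2},\qquad|\phi-\phi_0|\le C\|\mu\|_{L^2}\,e^{-2\pi y_*},
\]
and likewise for derivatives. Gardiner's formula \cite{Gardiner} reads $\pa\eps(\mu)=\frac{\eps^2}\pi\int_0^h\!\int_0^1\mu\,dx\,dy$. It shows that $\theta(\mu)=\overline{\phi_0}/\eps^2$, which is the mean of $\mu$ on $\gamma$. This proves \eqref{mu} and the bound on $\theta$.

Put $\Lambda=\|\mu\|_{L^2}\|\nu\|_\infty$ and $F=\omega^H(\mu,\overline\nu)-\frac i2\theta(\mu)\overline{\theta(\nu)}\sin^2u$. Since $(\Delta+2)\sin^2u=4\sin^4u$, equation \eqref{omegaH} gives
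\[
(-\pa_x^2-\pa_y^2+2\rho^2)F=O(\Lambda e^{-6y_*}),
\]
with all derivatives. The $L^2$ norm of $\omega^H(\mu,\overline\nu)$ is at most $\Lambda$. So, by elliptic regularity, $F$ and its derivatives are $O(\Lambda)$ at the ends of the collar.

Expand $F$ in a Fourier series in $x$. Since $36<4\pi^2$, the function $e^{-6y}+e^{-6(h-y)}$ is a barrier for each nonzero mode. Thus the sum of these modes is $O(\Lambda e^{-6y_*})$. For the zero mode, take the solution of the inhomogeneous equation with vanishing Cauchy data at $y=h/2$. It is also $O(\Lambda e^{-6y_*})$: as $2\rho^2\le2$, the fundamental solution grows at most like $e^{\sqrt2|y-y'|}$. The equation gives the same bounds for derivatives.

What remains of $F$ solves the homogeneous equation $\sin^2u\,F_{uu}=2F$. It is therefore a combination of $\frac\eps\pi f(u)$ and $\frac\eps\pi f(\pi-u)$, and we define $e_\pm(\mu,\overline\nu)$ to be the coefficients. At the two ends of the collar, this pair of functions takes the values $(1,0)+O(\eps)$ and $(0,1)+O(\eps)$. This proves \eqref{om} and \eqref{WPbound} if $\eps_0$ is small.

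In a cusp $\phi_0=0$, and the same argument applies with Cauchy data at infinity. The homogeneous solutions are $1/y$ and $y^2$, and the second is excluded because $\omega^H$ is bounded. Let $e$ be the coefficient of $1/y$. Recall that $(\Delta+2)\mathsf E_i=0$, that $\mathsf E_i=y^2+O(1/y)$ in the $i$th cusp, and that $\mathsf E_i=O(1/y)$ in the others. Green's formula gives $3e=2i\int\mu\overline\nu\,\mathsf E_i\,dA$. By \eqref{TZform}, $e=e_i(\mu,\overline\nu)$.
\end{proof}

These expansions hold on the whole cover associated with the collar or cusp, since every term in them is $\cO(\rho)$ where $\rho\ge1$.

Let $S^0$ be the part of $S$ given by the first term of \eqref{mu}. Both $T$ and $W$ are linear in $\omega^H$; let $T^0$ and $W^0$ be their parts given by the first term of \eqref{om}. Then $S^0=\cO(\sin^2u)$, while $T^0$ and $W^0$ are $\cO(\rho)$. From \eqref{Ham} we get
\begin{equation}\label{Theta}
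T^0=\Theta\,\pa_x,\qquad\Theta=(1-G)e_+-Ge_-,\qquad G=\frac{u-\sin u\cos u}\pi.
\end{equation}
Note that $G$ increases from $0$ to $1$, and that $\sin^2u\,dy=\frac h2\,dG$. We will also use the bound
\begin{equation}\label{area}
\int_{\text{collar}}\frac{\sin^2u}\rho\,dA\le\int_0^\pi\sin u\,du=2.
\end{equation}

\section{The contribution of small times}\label{s.small}

We lift the Volterra terms to $\bH$ and freeze their coefficients.

\begin{lemma}\label{freeze}
Let $p\in\bH$ and $0<t\le1$. Let $P_j=b_j\cdot(\sqrt t\,\nabla)^{o_j}$, with $o_j\in\{0,1\}$, be operators on $\cE\to\bH$. Suppose that $b_j$ and its first two derivatives are bounded by $m_je^{Md(p,\cdot)}$, and put $m=\prod m_j$. Then the kernel $\cK$ of \eqref{Volterra} satisfies
\[
|\cK(p,p')|\le Cm\,t^{-1}e^{-d(p,p')^2/Ct}.
\]
In the radially parallel frame centred at $p$, for $|v|\le1$,
\[
\cK(p,\exp_pv)=\cK^0(v)+\cK^1(v)+O\big(me^{-|v|^2/Ct}\big).
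\]
Here $\cK^0$ is the corresponding Euclidean kernel, with coefficients frozen at $p$. For $k=0,1$, the kernel $\cK^k$ is $t^{k/2-1}e^{-|v|^2/4t}$ times a polynomial in $v/\sqrt t$ of parity $k+\sum o_j$, with coefficients $O(m)$. The constants depend only on $\ell$, $r$ and $M$.
\end{lemma}

\begin{proof}
For $s\le1$ and $o\le1$, the kernel of $\nabla^oe^{-sD^2}$ on $\bH$ is bounded by $Cs^{-1-o/2}e^{-d^2/Cs}$. So the kernel of $P_je^{-\sigma_jtD^2}$ is bounded by $C\sigma_j^{-1/2}|b_j|$ times a Gaussian at time $\sigma_jt$. By the triangle inequality, the Gaussians absorb the exponential weights. They are in turn dominated by scalar heat kernels at proportional times. The first bound follows from the semigroup law and the integrability of $\prod\sigma_j^{-1/2}$.

The same argument shows that a factor $d(p,\cdot)^2$ inserted at an intermediate point gains a factor $t$. So we may confine the intermediate points to the ball of radius $2$. In normal coordinates on this ball, the kernel of $\nabla^oe^{-sD^2}$ at $(v',v'')$ differs from the Euclidean one by $O(s+|v'|^2+|v''|^2)$ times its Gaussian bound. This follows from the leading term of the usual heat expansion. The area form is Euclidean, and $b_j$ equals its first Taylor polynomial, up to quadratic errors.

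Discard everything quadratic. We are left with $\cK^0$ and with Euclidean terms having exactly one linear coefficient, whose sum is $\cK^1$. Commute that linear function to the left, where it vanishes. Each commutator gains $\sqrt t$ and changes the parity in $\sqrt t\,\pa$.
\end{proof}

Because of the factor $S$, the pointwise supertrace of $\dot\bA_te^{-\bA_t^2}$ decays rapidly in the cusps. The renormalized supertrace used in \cite{AR2} is thus an ordinary integral over $\Sigma$.

\begin{proposition}\label{small}
The form
\[
\int_0^1\alpha_\ell(t)\,dt+\sum_{\gamma\ \mathrm{short}}d^c\Big(\frac{4\pi^2}{\eps_\gamma}\Big)\wedge Q(e_{\gamma,+},e_{\gamma,-})
\]
is bounded. Moreover $\alpha_\ell(t)=O(t^{-1/2})$ as $t\to0$, locally uniformly on $T_{g,n}$.
\end{proposition}

\begin{proof}
On the diagonal of $\Sigma$, the kernel of $t\dot\bA_te^{-\bA_t^2}$ is the sum over $A\in\Gamma$ of the lifted kernel at $(p,Ap)$, composed with the action of $A$ on $\cE$. We must integrate its supertrace against $dA\,dt/t$.

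\emph{Step 1: the elements $A\ne1$, outside the collars.} Lemma~\ref{freeze} applies to each Volterra term with $m\le Ct^{-M_0}$, for some fixed $M_0$. If $p$ lies in a cusp, the factor $S$ improves this to $m\le C_M\rho^Mt^{-M_0}$ for every $M$. By \eqref{count}, integration in $t$ gives a bounded density outside the collars. The same bounds show that, for $[\Sigma]$ in a compact set, the terms with $A\ne1$ contribute $O(t^\infty)$ to $\alpha_\ell(t)$.

\emph{Step 2: the identity element.} The operator $\bA_t^2$ is conjugate to $t\bA_1^2$ by a rescaling of forms. The operator $\bA_1^2$ is a generalized Laplacian on $\bH$ with coefficients $\cO(1)$. Its heat expansion on the diagonal \cite[Chapter 2]{BGV} therefore has coefficients and remainders that are bounded uniformly in $p$ and $[\Sigma]$. Since the area of $\Sigma$ is fixed, the identity contributes
\[
\sum_{j=1}^{j_0}a_jt^{-j/2}+O(1)
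\]
to $\alpha_\ell(t)$, with bounded forms $a_j$. By Step 1 and the convergence of the integral in \eqref{AR}, $a_j=0$ for $j\ge2$. So the identity contributes a bounded form. This also proves the last assertion.

\emph{Step 3: reduction to a Euclidean kernel in a collar.} Let $p$ lie in a collar, and consider the elements $A\ne1$. Call a contribution negligible if, after integration in $t$, it is $O(1+\rho^{-1}\sin^2u)$. By \eqref{area}, its integral over the collar is then bounded.

Split $S$, $T$ and $W$ according to \eqref{mu} and \eqref{om}. Terms containing a remainder $\cO(\rho^\infty)$ are negligible, as in Step 1. The other terms contain an odd number of factors $S^0$. Since $S^0$ is a combination of $\theta$ and $\overline\theta$, a nonzero term contains exactly one such factor. For the same reason it contains no factor coming from the summand $\theta\wedge\overline\theta$ of \eqref{om}. If it has $a$ factors $T^0$ and $b$ factors $W^0$, then
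\[
m\le C\sin^2u\,(\rho/\sqrt t)^a\rho^b.
\]
Apart from the translations $z\mapsto z+k$ with $|k|\rho\le1$, every $A$ moves $p$ by a distance bounded below. These other elements are therefore negligible. We have
\begin{equation}\label{tint}
\int_0^1(\rho/\sqrt t)^je^{-\rho^2/Ct}\,\frac{dt}t\le C_j\qquad(j\ge1).
\end{equation}
With \eqref{count}, this shows that the terms with $b\ge1$ are negligible.

Now let $b=0$. Put $E_1=\rho^{-1}\pa_x$ and $s=k\rho$. The curves $y=\text{const}$ have constant geodesic curvature, at most $1$ in absolute value. So the translate of $p$ by $k$ has normal coordinates $sE_1+s^2v_0+O(|s|^3)$, and the translation acts on $\cE$ by $1+sH_0+O(s^2)$, where $v_0$ and $H_0$ are bounded and independent of $k$. By Lemma~\ref{freeze}, the $k$th term is the sum of
\begin{itemize}
\item $\cK^0(sE_1)$;
\item a correction $O(mt^{-1/2}e^{-s^2/Ct})$, whose parity in $s$ is opposite to that of $\cK^0$;
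\item an error $O(me^{-s^2/Ct})$.
\end{itemize}
The error is negligible by \eqref{count}. If $a\ge1$, the correction is negligible by \eqref{count} and \eqref{tint}. If $a=0$, then $r=1$ and $o_0=o_1=1$. The correction is then odd in $s$, and it cancels between $k$ and $-k$. Only the kernels $\cK^0(k\rho E_1)$ remain.

\emph{Step 4: the Euclidean kernel.} Let $\xi$ be the Fourier variable, and put $\zeta=\sqrt t\,\xi-iT^0/4\sqrt t$. By Lemma~\ref{square}, the frozen operators, with $W$ omitted, have symbols
\[
t\dot\bA_t:\ \tfrac i2c(\zeta),\qquad\qquad\bA_t^2:\ \langle\zeta,\zeta\rangle-i\textstyle\sum_a\beta^ac(S^0_a\zeta).
\]
Hence the symbol of $t\dot\bA_te^{-\bA_t^2}$ has supertrace $-i\det(\zeta,S^0\zeta)e^{-\langle\zeta,\zeta\rangle}$. The quadratic form $\det(\zeta,S^0\zeta)$ is harmonic, because $S^0$ is symmetric. After a nilpotent shift in $\xi$, Fourier inversion gives
\[
\sum\str\cK^0(v)=\frac{i\det(v,S^0v)}{16\pi t^2}\exp\Big(-\frac{|v|^2-\langle T^0,v\rangle}{4t}\Big),
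\]
where the sum is over the Volterra terms. Take $v=k\rho E_1$. We have $\det(E_1,S^0E_1)=\sin^2u\,\Im\theta$ and $T^0=\rho\Theta E_1$. So the integral against $dt/t$ over $(0,\infty)$ is
\[
\frac i\pi\,\frac{\sin^2u}{\rho^2}\,\frac{\Im\theta}{(k-\Theta)^2}.
\]
Adding the times $t\ge1$ and the integers $|k|>1/\rho$ changes the density by $O(\rho^{-1}\sin^2u)$. Extending the integral in $y$ to $(0,h)$ adds a bounded form. Up to a bounded form, the collar therefore contributes
\[
\Phi\Big(\frac i\pi\,\Im\theta\wedge\int_0^h\sum_{k\ne0}\frac{\sin^2u}{(k-\Theta)^2}\,dy\Big).
\]
The partial fraction expansion of $\coth$ gives $\sum_{k\ne0}(k-x/2\pi i)^{-2}=4\pi^2\eta'(x)$. By \eqref{Theta}, the contribution equals
\[
h\,\Im\theta\wedge\int_0^1\eta'\big((1-G)e_+-Ge_-\big)\,dG=h\,\Im\theta\wedge Q(e_+,e_-).
\]
Finally, $h\,\Im\theta=-d^c(4\pi^2/\eps)$.
\end{proof}

\section{The contribution of large times}\label{s.large}

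For $\ell=0,1$ there is no uniform spectral gap. We get around this by factoring the derivative of $D$ through $D$.

For $s\in\mathbb Z$, let $H^s$ be the Sobolev space defined by $(1+D^2)^{s/2}$. For $s\ge0$, the Weitzenb\"ock formula shows that its norm is equivalent to $\sum_{k\le s}\|\nabla^k\cdot\|$, uniformly in $[\Sigma]$. Choose a smooth function $w>0$ on $\Sigma$ that equals $\rho$ in the cusps and $\rho+\sin^2u$ in the collars, is comparable to $1$ elsewhere, and satisfies $w=\cO(w)$. By Lemma~\ref{thin} and \eqref{area},
\begin{equation}\label{weight}
S,\ \omega^H,\ T,\ W=\cO(w),\qquad\int_\Sigma\frac w\rho\,dA\le C.
\end{equation}

\begin{lemma}\label{functional}
The following statements hold uniformly in $[\Sigma]$, for each $s\in\mathbb Z$.
\begin{enumerate}
\item[(a)] The spectral projection of $D^2$ onto $[0,\frac18)$ has bounded rank.
\item[(b)] $M_a=Y_aD+DY_a^*$, where $Y_a$ and $Y_a^*$ are bounded on $H^s$.
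\item[(c)] An operator of order at most one with coefficients $\cO(w)$ has bounded trace norm from $H^{s+7}$ to $H^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sections $\varphi$ of $K^m$ satisfy
\begin{equation}\label{Bochner}
\|\nabla^{1,0}\varphi\|^2-\|\nabla^{0,1}\varphi\|^2=m\|\varphi\|^2.
\end{equation}
If $\ell\ne0,1$, it follows that the nonzero spectrum of $D^2$ lies in $[2,\infty)$. If $\ell=0,1$, the nonzero spectrum is that of the scalar Laplacian, doubled. Below $\frac14$, the spectrum of the scalar Laplacian consists of at most $2g-2+n$ eigenvalues \cite{OR}. The dimension of $\ker D$ is constant. This proves (a).

Let $\ell\le0$. Up to constants, $D=\nabla^{0,1}$ and $M_a=\mu_a\nabla^{1,0}$ on $\cE^+$. By \eqref{Bochner}, $\nabla^{1,0}=VD$ on $\cE^+$, where $V$ is a contraction vanishing on the orthogonal complement of $D(\cE^+)$. Both $D$ and $\nabla^{1,0}$ intertwine the Laplacians up to additive constants, so $V$ does too. Hence $V$ is bounded on every $H^s$. Thus $M_a=Y_aD$ on $\cE^+$, with $Y_a$ a multiple of $\mu_aV$. Since $M_a=[\nabla^H_a,D]$ is formally self-adjoint, (b) follows. If $\ell\ge1$, exchange $\cE^+$ with $\cE^-$ and $\nabla^{1,0}$ with $\nabla^{0,1}$.

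A unit ball in $\bH$ covers its image at most $C/\rho$ times, so $|\varphi(p)|^2\le C\rho(p)^{-1}\|\varphi\|_{H^2}^2$. Apply this to $\varphi$ and its derivatives, and use \eqref{weight}. It follows that $w^{1/2}:H^{s+2}\to H^s$ has bounded Hilbert--Schmidt norm for $s\ge0$. By duality, so does $w^{1/2}:H^{s+3}\to H^s$ for all $s$. The operator in (c) has the form $w^{1/2}Pw^{1/2}$, where $P$ has coefficients $\cO(1)$.
\end{proof}

In \eqref{Volterra}, some $\sigma_j$ is at least $1/(r+1)$, and the corresponding heat operator is smoothing. By (c), every Volterra term of positive form degree is therefore of trace class.

\begin{proposition}\label{large}
The integral $\int_1^\infty|\alpha_\ell(t)|\,dt$ is bounded on $T_{g,n}$. Moreover $\alpha_\ell(t)=O(t^{-3/2})$ as $t\to\infty$, locally uniformly.
\end{proposition}

\begin{proof}
Write $1=\sum_\lambda\Pi_\lambda$. Here $\Pi_\lambda$ is an eigenprojection of $D^2$ for $\lambda<\frac18$, and $\Pi_{1/8}$ is the spectral projection onto $[\frac18,\infty)$. The number of summands is bounded. For $0\le k\le3$,
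\begin{equation}\label{slot}
\big\|(\sqrt t\,D)^ke^{-\sigma tD^2}\Pi_\lambda\big\|_{H^{s+3}\to H^s}\le C(t\lambda)^{k/2}e^{-\sigma t\lambda}.
\end{equation}
Insert this decomposition next to each heat operator in \eqref{Volterra}. By Lemma~\ref{functional}(c), the term containing only $\Pi_{1/8}$ has trace norm $O(t^{M}e^{-t/16})$ for some $M$. Every other term contains a uniformly smoothing projection of bounded rank. Its trace is thus bounded by a constant times the product of the norms of its factors between suitable Sobolev spaces.

For $t\ge1$ and $j\ge1$, Lemma~\ref{functional}(b) writes $P_j$ as a sum of operators of the forms $Y\sqrt t\,D$, $\sqrt t\,DY$ and $Y$, with $Y:H^{s+1}\to H^s$ uniformly bounded. Attach each $\sqrt t\,D$ to the adjacent heat operator. Each heat operator receives at most two.

Suppose first that $P_0=\frac12\sqrt t\,D$. By cyclicity, the first and last heat operators merge with $P_0$ into one factor. It has length $\sigma=\sigma_0+\sigma_r$, it comes with the measure $\sigma\,d\sigma$, and it carries between one and three factors $\sqrt t\,D$. By \eqref{slot}, with $x=t\lambda$ and $0\le k\le2$, the merged factor and each of the other factors are bounded respectively by
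\[
\sigma x^{(k+1)/2}e^{-\sigma x}\qquad\text{and}\qquad x^{k/2}e^{-\sigma x}.
\]
Consider these as functions of $\sigma$. Both in $L^1[0,1]$ and in $L^\infty[\frac1{r+1},1]$, the first has norm at most $C\min(x^{1/2},x^{-1/2})$ and the second has norm at most $C$. Divide the simplex according to which length is largest, and integrate over the other lengths. We obtain the bound $C\min(x^{1/2},x^{-1/2})$, where $x$ belongs to the merged factor.

If $P_0=c(T)/8\sqrt t$, the same argument without merging gives $Ct^{-1/2}$. Altogether,
\[
|t\,\alpha_\ell(t)|\le C\sum_{0<\lambda\le1/8}\min\big((t\lambda)^{1/2},(t\lambda)^{-1/2}\big).
\]
Each summand has integral at most $4$ against $dt/t$, whatever the value of $\lambda$. On compact subsets of $T_{g,n}$, the positive $\lambda$ are bounded below.
\end{proof}

The two ranges of time now combine into the following estimate.

\begin{theorem}\label{asymptotics}
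For every $\ell\in\mathbb Z$, the form
\[
\alpha_\ell+\sum_{\gamma\ \mathrm{short}}d^c\Big(\frac{4\pi^2}{\eps_\gamma}\Big)\wedge Q(e_{\gamma,+},e_{\gamma,-})
\]
is bounded on $T_{g,n}$ in the Teichm\"uller metric. So are $\Ch(\Ind\db_\ell)$, $k_m$, $e_i$ and $d\alpha_\ell$.
\end{theorem}

\begin{proof}
The first claim follows from Propositions~\ref{small} and~\ref{large}. The forms $k_m$ and $e_i$ are bounded by \eqref{omegaH} and \eqref{WPbound}. The curvature of $\ker D$ is
\[
\Pi_0(\nabla^H)^2\Pi_0+\Pi_0[\nabla^H,\Pi_0]^2\Pi_0.
\]
Its first term is bounded, since $(\nabla^H)^2$ has order one and coefficients $\cO(1)$. Differentiating $D\Pi_0=0$ gives $[\nabla^H_a,\Pi_0]\Pi_0=-(1-\Pi_0)Y_a^*\Pi_0$. This and its adjoint bound the second term. Then \eqref{AR} shows that $d\alpha_\ell$ is bounded.
\end{proof}

In degree one, the singular term is $d^c(-\pi^2/3\eps_\gamma)$. This agrees with Wolpert's asymptotics for the Selberg zeta function \cite{W87}.

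\section{The analytic torsion form}\label{s.torsion}

We use the local identities of Bismut, Gillet and Soul\'e \cite[\S2]{BGS}. In our conventions, $\bA_t=\bA_t'+\bA_t''$, where
\begin{align*}
\bA_t''&=e^{i\omega^H/4t}\big(\sqrt{2t}\,\db_\ell+(\nabla^H)^{0,1}\big)e^{-i\omega^H/4t},\\
\bA_t'&=e^{-i\omega^H/4t}\big(\sqrt{2t}\,\db_\ell^*+(\nabla^H)^{1,0}\big)e^{i\omega^H/4t}.
\end{align*}
Both summands have square zero, and so they commute with $\bA_t^2$. With $\sN_t=\sN-i\omega^H/2t$,
\begin{equation}\label{BGS}
[\bA_t',\sN_t]=2t\dot\bA_t',\qquad[\bA_t'',\sN_t]=-2t\dot\bA_t''.
\end{equation}
Let $\fn(t)$ be the part of positive form degree of $\Phi\Str(\sN_te^{-\bA_t^2})$. By \eqref{weight} and Lemma~\ref{functional}(c), it is an ordinary supertrace.

\begin{lemma}\label{double}
The form $\fn(t)$ is continuous. In the sense of currents, $d^c\fn(t)$ is the part of $t\,\alpha_\ell(t)$ of degree at least three.
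\end{lemma}

\begin{proof}
Let $\chi_R$ be a smooth cutoff on the universal curve that equals $1$ outside the cusps. In the cusps, take it to be a fixed function of $R\rho$ that vanishes for $R\rho\le1$ and equals $1$ for $R\rho\ge2$. In a cusp, $\rho=2\sinh(d/2)$, where $d$ is the length of the geodesic loop around the cusp. Since $S$ is bounded, so are the horizontal derivatives of $\log\rho$. Hence $[\bA_t'-\bA_t'',\chi_R]$ is an endomorphism of form degree at most one, bounded uniformly in $R$ and supported in $\{\rho\le2/R\}$.

The heat kernel is smooth in the parameters \cite{AR1}, and it commutes with $\bA_t'$ and $\bA_t''$ by Duhamel's formula. By \eqref{BGS},
\begin{multline*}
(\pa-\db)\Str\big(\chi_R\sN_te^{-\bA_t^2}\big)=2t\Str\big(\chi_R\dot\bA_te^{-\bA_t^2}\big)\\
+\Str\big([\bA_t'-\bA_t'',\chi_R]\,\sN_te^{-\bA_t^2}\big).
\end{multline*}
In degrees at least three, only the parts of positive degree of $\sN_te^{-\bA_t^2}$ and $\dot\bA_te^{-\bA_t^2}$ occur in this equation. Lemma~\ref{freeze} and \eqref{count} hold on any bounded time interval, and they show that these parts have densities $O(w/\rho)$. These densities are bounded in the cusps. As $R\to\infty$, the three supertraces therefore converge locally uniformly, and the last one tends to zero.
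\end{proof}

\begin{lemma}\label{expansions}
Both as $t\to0$ and as $t\to\infty$, the form $\fn(t)$ has an asymptotic expansion in integer powers of $t^{1/2}$, locally uniformly on $T_{g,n}$.
\end{lemma}

\begin{proof}
As $t\to0$, the identity element of $\Gamma$ gives the usual heat expansion. For the other elements, argue as in Step 1 of Proposition~\ref{small}. Up to $O(t^\infty)$, we may restrict to the cusps, keep only the translations $z\mapsto z+k$, and replace $S$ by $0$ and $\omega^H$ by $\rho e_i$.

By the dilation invariance of the metric of $\bH$, the coefficient of $e_i^m$ in the resulting density has the form $\rho^mF_m(t,k\rho)$. Here $m\ge1$, and $F_m$ is universal and obeys the Gaussian bounds of Lemma~\ref{freeze}. Since $dA=d\rho\,dx$, its contribution is
\begin{align*}
\sum_{k\ne0}\int_0^1\rho^mF_m(t,k\rho)\,d\rho
&=\sum_{k\ge1}k^{-m-1}\int_{-k}^k|v|^mF_m(t,v)\,dv\\
&=\Big(\sum_{k\ge1}k^{-m-1}\Big)\int_{-1}^1|v|^mF_m(t,v)\,dv+O(t^\infty).
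\end{align*}
The last integral has the required expansion, by the heat expansion near the diagonal and Laplace's method.

As $t\to\infty$, insert $1=\Pi_0+(1-\Pi_0)$ next to each heat operator. On a compact subset of $T_{g,n}$ there is a uniform spectral gap. So the term containing no $\Pi_0$ decays exponentially in trace norm. Consider a term with $q+1$ projections $\Pi_0$ and $q'$ projections $1-\Pi_0$. Integrate out the lengths attached to $\Pi_0$, and put $s_j=t\sigma_j$ for the others. Up to a power of $t^{1/2}$, we obtain
\[
\int_{s_j\ge0,\ \sum s_j\le t}\Big(1-\frac1t\sum s_j\Big)^qF(s_1,\dots,s_{q'})\,ds,
\]
where $F$ is independent of $t$ and decays exponentially. This is a polynomial in $1/t$, up to an exponentially small error.
\end{proof}

Following \cite{BK}, up to normalization, define the \textbf{analytic torsion form} by
\[
\tau_\ell=\log{\det}'\big(D^2|_{\cE^+}\big)+\frac d{ds}\Big|_{s=0}\frac1{\Gamma(s)}\Big(\int_0^1+\int_1^\infty\Big)t^{s-1}\fn(t)\,dt.
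\]
The two integrals are continued meromorphically, separately, by means of Lemma~\ref{expansions}. The determinant is the renormalized one of \cite[\S7]{AR2}, which is expressed there through the Selberg zeta function.

\begin{theorem}\label{torsion}
The form $\tau_\ell$ is continuous and invariant under the mapping class group, and $d^c\tau_\ell=\alpha_\ell$ in the sense of currents. Consequently
\[
\Ch(\Ind\db_\ell)=\Omega_\ell-dd^c\tau_\ell\qquad\text{on }\mathcal M_{g,n}.
\]
\end{theorem}

\begin{proof}
Invariance holds because the construction is canonical. Continuity follows from the two lemmas. The degree one part of $d^c\tau_\ell=\alpha_\ell$ is the variation formula for the determinant in \cite[\S8]{AR2}.

In higher degrees, pair with a test form and apply Lemma~\ref{double} under the integral signs. By Propositions~\ref{small} and~\ref{large}, $\int_0^\infty t^s\alpha_\ell(t)\,dt$ is holomorphic near $s=0$, with value $\alpha_\ell$ there. It remains to note that $1/\Gamma(s)=s+O(s^2)$.
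\end{proof}

\section{The local formula on the Deligne--Mumford compactification}\label{s.DM}

Let $\pi:X\to B$ be a holomorphic family of stable $n$-pointed curves of genus $g$ over a complex manifold. Assume that the fibres are smooth outside a normal crossing divisor $\cD$. All the forms above pull back to $B\setminus\cD$.

The nodes of the fibres over the smooth part of $\cD$ form a finite covering space $\mathcal N$ of that smooth part. Near such a node, $X$ has an equation $z_+z_-=b^m$, where $b$ is a local equation of $\cD$. The two branches are cusps of the normalized fibre, so \eqref{TZform} defines forms $e_\pm$ on $\mathcal N$. The \textbf{boundary current} is
\begin{equation}\label{deltaQ}
\langle\delta_Q,\varphi\rangle=\int_{\mathcal N}m\,Q(e_+,e_-)\wedge\varphi.
\end{equation}
The integral converges by Lemma~\ref{boundary}(a) and (d) below. For the universal family, $m=1$ and $\delta_Q=\frac12j_*[Q(e_+,e_-)]$.

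We now work near the origin of a polydisc $B$ in which $\cD=\{b_1\cdots b_k=0\}$. Put $L_a=-\log|b_a|$ and $L=\sum_{a\le k}L_a$. Write $|\cdot|_P$ for norms in the product Poincar\'e metric of $B\setminus\cD$. Near the origin this metric has finite volume, and $L^{1/2}$ is integrable.

Each node $q$ of the central fibre has a neighbourhood
\[
\{z_+z_-=s_q(b),\ |z_\pm|<1\},\qquad s_q=\text{const}\cdot\textstyle\prod_ab_a^{m_{qa}}.
\]
We call its fibres the necks. Let $\eps_q$ and $e_{q,\pm}$ be the length and the forms attached to the geodesic of this neck. All other simple closed geodesics have lengths bounded below.

We use two classical facts. First, the hyperbolic metrics of the fibres vary continuously, with their vertical derivatives, on compact sets away from the nodes and marked points \cite{W90}. Second, by Masur's estimate \cite{Masur,W03}, the Weil--Petersson metric is bounded by a constant times
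\begin{equation}\label{Masur}
|db|^2+\sum_q\frac{|ds_q|^2}{|s_q|^2\,\big|\log|s_q|\big|^3}.
\end{equation}

\begin{lemma}\label{boundary}
The following hold near the origin.
\begin{enumerate}
\item[(a)] Bounded forms on $T_{g,n}$ pull back to forms that are bounded for $|\cdot|_P$.
\item[(b)] $\big|d\big(4\pi^2/\eps_q+\log|s_q|^2\big)\big|_P\le CL^{1/2}$.
\item[(c)] For $a\le k$, the part of $e_{q,\pm}$ containing $db_a$ or $d\overline b_a$ has Poincar\'e norm at most $CL_a^{-1/2}$.
\item[(d)] Suppose that $m_{qa}>0$. Let $b_a\to0$ with the other coordinates fixed, the limit being a smooth point of $\cD$. Then the remaining part of $e_{q,\pm}$ converges to the form $e_\pm$ of the node $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a universal covering of $B\setminus\cD$ by a polydisc, sending $0$ to a given point $b$. Lift the classifying map to $T_{g,n}$. The Bers embedding centred at the image of $0$ is bounded in the supremum norm, so Cauchy's estimate gives (a).

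(b) We first show that $F=4\pi^2/\eps_q+\log|s_q|^2$ is bounded. The neck has modulus $-\frac1{2\pi}\log|s_q|$. It lifts to the annular cover, which has modulus $h=\pi/\eps_q$. Thus $F\ge0$. Outside the necks and fixed neighbourhoods of the marked points, the injectivity radius is bounded below. So, for some fixed $\rho_0>0$, the neck contains the part $\{\rho<\rho_0\}$ of the collar. This part has modulus at least $h-\pi/\rho_0$, whence $F\le C$.

We next bound second derivatives by complexifying, as in \cite{McMullen}. By simultaneous uniformization, $\eps_q$ extends holomorphically to $T_{g,n}\times\overline{T_{g,n}}$ as the complex length, which has positive real part. The reciprocal also has positive real part. The function $-\log|s_q|$ is positive and pluriharmonic. In the covering polydisc of (a), the inequalities of Harnack and Cauchy therefore bound the second derivatives of $F$ by $CL(b)$, on a ball of fixed radius about $0$. Taylor's formula gives $|dF(0)|\le C(r^{-1}+rL(b))$ for small $r>0$. Take $r$ proportional to $L(b)^{-1/2}$.

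(c) The vector $L_ab_a\pa_{b_a}$ has Poincar\'e norm comparable to $1$. By \eqref{Masur}, its Weil--Petersson norm is $O(L_a^{-1/2})$. Apply \eqref{WPbound}.

(d) Let $v$ be a coordinate vector field other than $\pa_{b_a}$. It has holomorphic lifts near the nodes of the limit fibre, and holomorphic lifts near the marked points that are tangent to the sections. Patch these into a smooth lift and apply the vertical $\db$. We obtain Beltrami differentials $\mu_b'$ representing $v$. They are supported away from the nodes and marked points, and they are continuous up to $b_a=0$. Their harmonic projections $\mu_b$ are uniformly bounded. Along a subsequence, the $\mu_b$ converge locally uniformly to a bounded harmonic Beltrami differential $\mu_\infty$ on the limit fibre.

To identify $\mu_\infty$, let $\phi$ be an integrable holomorphic quadratic differential on the limit fibre. Since $H^1(K_\pi^2(\sum x_i))$ vanishes on stable curves, $\phi$ extends to a holomorphic family $\phi_b$. In a pinching neck,
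\[
\phi_b=O\big(|z_+|+|z_-|+|b_a|\big)\,(dz_+/z_+)^2,
\]
so no $L^1$ mass is lost in the limit. Hence
\[
\int\mu_\infty\phi=\lim\int\mu_b\phi_b=\lim\int\mu_b'\phi_b=\int(\lim\mu_b')\,\phi.
\]
Thus $\mu_\infty$ is the harmonic representative of $v$ on the normalized limit fibre.

On a complete hyperbolic surface, a bounded solution of $(\Delta+2)F=2i\mu\overline\nu$ is unique. So, for two such vector fields $v$ and $v'$, the functions $\omega^H(v,\overline{v'})$ converge locally uniformly to the corresponding function on the limit fibre. Let $e$ be a limit point of the bounded numbers $e_{q,+}(v,\overline{v'})$. Pass to the limit in \eqref{om}, at a fixed value of $\rho$ on the side $u<\pi/2$. There $\sin u\to0$, $\frac\eps\pi f(u)\to\rho$ and $\frac\eps\pi f(\pi-u)\to0$. Comparison with the cusp expansion of Lemma~\ref{thin} gives
\[
\rho\,e=\rho\,e_+(v,\overline{v'})+O(\rho^2).
\]
Letting $\rho\to0$, we get $e=e_+(v,\overline{v'})$. The other side is symmetric.
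\end{proof}

We can now pass from Theorem~\ref{asymptotics} to the residue.

\begin{theorem}\label{main}
Let $\pi:X\to B$ be a holomorphic family of stable pointed curves that is smooth outside a normal crossing divisor, and let $\ell\in\mathbb Z$. The forms $\Ch(\Ind\db_\ell)$, $k_m$, $\eta(e_i)$ and $d^c\tau_\ell=\alpha_\ell$ are locally integrable on $B$. As currents on $B$,
\begin{multline*}
[\Ch(\Ind\db_\ell)]=\sum_{m\ge1}\frac{B_m(\ell)}{m!}[k_{m-1}]+\frac n2\operatorname{sign}\Big(\frac12-\ell\Big)\\
-\sum_{i=1}^n[\eta(e_i)]+\delta_Q-d[d^c\tau_\ell].
\end{multline*}
In particular, \eqref{intro.main} holds on the orbifold $\Mb$.
\end{theorem}

\begin{proof}
The statement is local. By Theorem~\ref{asymptotics} and Lemma~\ref{boundary}(a), all the terms of \eqref{AR} are locally integrable. In view of Theorem~\ref{torsion}, we must show that $\alpha_\ell$ is locally integrable and that
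\begin{equation}\label{residue}
d[\alpha_\ell]=[d\alpha_\ell]+\delta_Q.
\end{equation}

Put $\vartheta_a=d^c\log|b_a|^2=\frac1{2\pi}d\arg b_a$, so that $|\vartheta_a|_P\le CL_a$. Let $Q_a$ be the part of $\sum_qm_{qa}Q(e_{q,+},e_{q,-})$ containing neither $db_a$ nor $d\overline b_a$. Theorem~\ref{asymptotics} and Lemma~\ref{boundary}(a)--(c) give
\[
\alpha_\ell=\sum_{a\le k}\vartheta_a\wedge Q_a+\mathcal R,\qquad|Q_a|_P\le C,\qquad|\mathcal R|_P\le CL^{1/2}.
\]
Let $\varphi$ be a test form. In the top degree part of $\vartheta_a\wedge Q_a\wedge\varphi$, one factor $db_a$ or $d\overline b_a$ must come from $\varphi$. Since $|db_a|_P\le C|b_a|L_a$, this top degree form has bounded Poincar\'e norm. As $L^{1/2}$ is integrable, $\alpha_\ell$ is locally integrable.

Choose a smooth nonincreasing function $\chi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put $\chi_R=\prod_a\chi(L_a/R)$. The forms $d\chi_R$ are uniformly bounded for $|\cdot|_P$ and tend to zero pointwise. Differentiating $\chi_R\alpha_\ell$, we get
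\[
\big\langle d[\alpha_\ell]-[d\alpha_\ell],\varphi\big\rangle=\lim_{R\to\infty}\int_Bd\chi_R\wedge\alpha_\ell\wedge\varphi.
\]
The contribution of $\mathcal R$ tends to zero by dominated convergence. So do the terms containing $d\chi(L_{a'}/R)\wedge\vartheta_a\wedge Q_a$ with $a'\ne a$, by the bound in the previous paragraph.

The terms with $a'=a$ remain. The form $d\chi(L_a/R)\wedge\vartheta_a$ is a probability measure on the $b_a$-disc, and it concentrates at the origin as $R\to\infty$. The form $Q_a$ is bounded in the Poincar\'e metric of the other variables. By Lemma~\ref{boundary}(d), it converges pointwise to $\sum_qm_{qa}Q(e_+,e_-)$ as $b_a\to0$. By dominated convergence, the limit is
\[
\sum_{a\le k}\int_{\{b_a=0\}}\sum_qm_{qa}\,Q(e_+,e_-)\wedge\varphi=\langle\delta_Q,\varphi\rangle.
\]
This proves \eqref{residue}.
\end{proof}

We finish by checking that \eqref{intro.main} refines Mumford's formula term by term.

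\begin{corollary}
On $\Mb$, the currents $[k_m]$, $[e_i^m]$, $\delta_Q$ and $[\Ch(\Ind\db_\ell)]$ are closed. They represent $\kappa_m$, $\psi_i^m$, $\frac12j_*Q(\psi_+,\psi_-)$ and $\operatorname{ch}(R\pi_*\mathcal F_\ell)$ respectively.
\end{corollary}

\begin{proof}
By work of Wolpert \cite{W90} and Freixas, the hyperbolic metric on $K_\pi(\sum x_i)$ is pre-log-log; see \cite[\S5]{Finski}. The powers of its Chern form therefore represent the powers of its Chern class \cite[\S7]{BKK}. Pushing forward gives the claim for $k_m$.

Wolpert's metric is defined by $\|d\zeta\|=1$ at the puncture, where $\zeta=e^{2\pi iz}$ in the cusp. Let $z'$ be a holomorphic fibre coordinate vanishing along the section. The harmonic function $\log|\zeta/z'|$ is bounded on a small fixed circle, locally uniformly on $\Mb$. It is thus bounded at the puncture, and Wolpert's metric is comparable to a smooth one.

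Consequently, a monomial in the $e_i$ differs from the same monomial in smooth Chern forms by $dd^c\Psi$, where $\Psi$ and $dd^c\Psi$ are bounded for $|\cdot|_P$. The forms $d\chi_R$ and $dd^c\chi_R$ are uniformly bounded for $|\cdot|_P$ as well. Integration by parts then gives $[dd^c\Psi]=dd^c[\Psi]$. This proves the claim for $e_i^m$. The same argument on the domain of $j$ proves it for $\delta_Q$. The last claim follows from Theorem~\ref{main} and \eqref{Mum}.
\end{proof}

\end{document}
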